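\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Quant}{\mathrm{Quant}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\begin{document}

\title{A general criterion for unitarity of the ``quantization commutes with reduction'' map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact Lie group acting on a K\"ahler manifold $M$, with a reduced phase space that may be singular. Geometric quantization with half-forms gives a natural map from invariant states on $M$ to states on the reduced space. We give a necessary and sufficient condition for this map to be a constant multiple of a unitary map. We then determine the singularities that are compatible with unitarity: they are exactly those of adjoint representations. In particular, up to trivial summands, adjoint representations are the only linear examples. For compact $M$, the same condition on the singularities is equivalent to asymptotic unitarity. We also construct compact examples of exact unitarity and prove a converse to Harish-Chandra's integral formula.
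\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantization and reduction}

A classical system with a symmetry group leads to two quantum Hilbert spaces. One consists of the invariant states of the original system, and the other is obtained by quantizing the reduced phase space. For compact K\"ahler manifolds, Guillemin and Sternberg \cite{GS} found a natural linear isomorphism between the two, and Sjamaar \cite{Sj} extended it to singular quotients.

This isomorphism does not in general respect the inner products, even in the semiclassical limit \cite{Pao,Ch,MZ,HK}. Hall and Kirwin \cite{HK} showed that half-forms remove the leading discrepancy. If the group acts freely on the zero set of the momentum map, their half-form version of the map is asymptotically unitary.

\subsection{Exact unitarity}

In a few cases much more is true. For Yang--Mills theory on a cylinder, the two inner products agree up to a constant for every value of Planck's constant \cite{Wr,DH}. This example led Hall \cite{Ha} to ask for which K\"ahler manifolds and group actions the same thing happens. Kirwin \cite{Ki} studied the higher-order terms in the comparison of the norms. Hall and Lewis \cite{HL}, using an integral formula of Florentino, Mour\~ao, and Nunes \cite{FMN}, then gave a finite-dimensional example, the adjoint action of $K$ on $T^*(K)$. They pointed out that a general criterion was missing. Our first purpose is to supply one.

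\subsection{Singular quotients}

The example in \cite{HL} lies outside the theory of \cite{HK}, since its stabilizers have positive dimension and its quotient is singular. One might therefore hope that singularities do not interfere with unitarity. This matters for lattice gauge theory, where singular quotients are the rule.

Li \cite{Li} studies singular quotients stratum by stratum and obtains a leading-order unitarity statement. Galasso \cite{Ga} computes scaling limits of invariant Szeg\H{o} kernels near a singular point and derives non-unitarity results for the Guillemin--Sternberg map. Our second purpose is to find out exactly which singularities allow the half-form map to be unitary, or asymptotically unitary in operator norm. They turn out to be the singularities of the Hall--Lewis example, their finite quotients, and no others.

\subsection{The main results}

Let $L$ be the prequantum bundle over $M$, let $\delta$ be a half-form bundle, and let the integer $k$ play the role of $1/\hbar$. We write $G$ for the complexification of $K$, $Z$ for the zero set of the momentum map $\mu$, and $X=Z/K$ for the reduced phase space. The \textbf{slice representation} at $x\in Z$ is the action of the stabilizer $K_x$ on
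\[
N_x=(\fg\cdot x)^\perp\subset T_xM.
\]
We call $x$ \textbf{regular} if this action is trivial. We write $Z^\reg$ for the set of regular points and $m$ for the dimension of their $K$-orbits. Regular points may have stabilizers of positive dimension. The ``quantization commutes with reduction'' map
\[
B_k:\Quant_k(M)^K\longrightarrow \Quant_k(X)
\]
of \cite{HK} and \cite{HL} is described in Section \ref{map.sec}.

Our standing assumptions are listed in Section \ref{assume.sec}. They hold if $M$ is compact or is a unitary representation, provided that there is a regular point and, for some $k_0$, a nonzero invariant state. They also hold for the conjugation action of $K$ on $T^*(K^r)$.

For $x\in Z^\reg$, take a unit vector $\ell\in L_x$ and put
\[
\Phi(g\cdot x)=-\log|g\cdot\ell|^2,\qquad g\in G.
\]
This is the Kempf--Ness function of the orbit; it is nonnegative and vanishes exactly on $K\cdot x$. Let $d_xy$ be the $G$-invariant measure on $G\cdot x$ that agrees with the Riemannian measure at $x$, and let $\det dg_x$ be the complex Jacobian of $g$ at $x$, computed in unitary frames.

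\begin{definition}
The \textbf{orbit measure} $\nu_x$ is the measure on $[0,\infty)$ given by
\[
\nu_x([0,t])=\frac1{\vol(K\cdot x)}\int_{\{y=g\cdot x\,:\,\Phi(y)\le t\}}|\det dg_x|\,d_xy .
\]
\end{definition}

For any $\varepsilon>0$, Laplace's method gives an expansion
\begin{equation}
\int_0^\varepsilon e^{-kt}\,d\nu_x(t)\sim\Big(\frac{\pi}{2k}\Big)^{m/2}\Big(1+\sum_{j\ge1}b_j(x)k^{-j}\Big),\label{laplace}
\end{equation}
whose coefficients are local invariants of the metric and the action. For free actions, this is the expansion studied in \cite{Ki}.

\begin{theorem}[Criterion for unitarity]\label{criterion.thm}
The following are equivalent.
\begin{enumerate}
\item $B_k$ is a constant multiple of a unitary map for every $k\ge k_0$.
\item $B_k$ is a constant multiple of an isometry for all sufficiently large $k$.
\item The orbit measure $\nu_x$ is independent of $x\in Z^\reg$.
\end{enumerate}
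If the metric is real analytic, these conditions hold if and only if each function $b_j$ is constant.
\end{theorem}

When the conditions hold, we say that the reduction is \textbf{unitary}. We say that a complex representation of a compact group $H$ is of \textbf{adjoint type} if, as a representation of $\fh$, it is the sum of a trivial representation and the complexification of an ideal of $\fh$. The ideal may be zero.

\begin{theorem}[Classification of the singularities]\label{sing.thm}
If the reduction is unitary, then the slice representation at every point of $Z$ is of adjoint type. If $M$ is itself a unitary representation, the reduction is unitary if and only if $M$ is of adjoint type.
\end{theorem}

By Chevalley's restriction theorem, a unitary reduction therefore has an orbifold as its quotient. For another consequence, let $K$ be semisimple and consider the lattice gauge theory phase space $T^*(K^r)\cong G^r$. The slice representation at the identity is $\fg^r$. Thus, the theorem of \cite{HL} fails for every $r\ge2$, and no other K\"ahler metric on $G^r$ satisfying our assumptions can repair it.

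\begin{theorem}[Asymptotic unitarity]\label{asym.thm}
If $M$ is compact, the following are equivalent.
\begin{enumerate}
\item Every slice representation is of adjoint type.
\item There are constants $c_k$ such that $c_k\|B_ks\|^2/\|s\|^2\to1$, uniformly over nonzero $s\in\Quant_k(M)^K$.
\item $B_k$ is invertible for large $k$, and $(\pi/2k)^{m/2}B_k^*B_k=I+O(1/k)$ in operator norm.
\end{enumerate}
\end{theorem}

The next two results concern existence. The first gives compact examples of exact unitarity with singular quotients.

\begin{theorem}\label{homog.thm}
Suppose that $K$ is connected and acts through a compact group of automorphisms of $L$ that is transitive on $M$. If the identity component of the stabilizer of a regular point is a maximal torus of $K$, then the reduction is unitary.
\end{theorem}

\begin{theorem}\label{allorders.thm}
Suppose that $M$ is compact and that all stabilizers on $Z$ are finite. Then the metric on $L$ can be modified, keeping its curvature positive and leaving $Z$ and the Hilbert spaces $\Quant_k(X)$ unchanged, so that
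\[
(\pi/2k)^{m/2}B_k^*B_k=I+O(k^{-\infty}).
\]
On the other hand, there is such an action of the circle on $\C P^3$ for which no invariant metric gives a unitary reduction.
\end{theorem}

The proof of Theorem \ref{sing.thm} also yields a converse to the formula of Harish-Chandra \cite{HC}, according to which stationary phase is exact on adjoint orbits.

\begin{theorem}\label{hc.thm}
Let a connected compact group $K$ act orthogonally on a Euclidean space $E$. Suppose that, for all $(x,y)$ in a nonempty open subset of $E\times E$, the function $t\mapsto\int_{K\cdot x}e^{it\langle z,y\rangle}dz$ equals its leading stationary phase approximation. Then $E$ is the sum of a trivial representation and an ideal of $\fk$.
\end{theorem}

The implication $3\Rightarrow1$ in Theorem \ref{criterion.thm} follows from a norm formula of the type found in \cite{HK}. For the converse, we remove the unknown constants by passing to $X\times X$ and then solve a moment problem. The main step toward Theorems \ref{sing.thm} and \ref{asym.thm} is topological. We show that exactness of stationary phase makes the Euler characteristic of a regular orbit, up to sign, a nonzero sum of squares. The stabilizer must then contain a maximal torus. The argument uses Lefschetz thimbles, as in Pham \cite{Ph}. The idea that Picard--Lefschetz theory prevents integrals from being elementary appears in Vassiliev's work on Newton's lemma \cite{Va}; see \cite{KMY} for a related rigidity theorem for convex bodies.

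\section{Preliminaries}

\subsection{Standing assumptions}\label{assume.sec}

Let $M$ be a connected K\"ahler manifold of complex dimension $n$ and $L$ a Hermitian holomorphic line bundle over $M$. We require $-\log|e|^2$ to be a K\"ahler potential for each local holomorphic frame $e$ of $L$, with the convention that the potential $|z|^2$ gives the Euclidean metric. The group $K$, which need not be connected, acts on $M$ and $L$ preserving all structures. A \textbf{half-form bundle} is an equivariant Hermitian holomorphic line bundle $\delta$ such that $\delta^{2q}$ is the $q$th power of the canonical bundle for some $q\ge1$. The usual case is $q=1$; the extra freedom is useful when we pass to slices. We assume that the actions extend to holomorphic actions of $G$. We let $\Quant_k(M)$ be the space of square-integrable holomorphic sections of $L^k\otimes\delta$.

For $\xi\in\fk$ and $0\ne\ell\in L_y$, the function $u(t)=-\log|e^{it\xi}\ell|^2$ satisfies
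\begin{equation}
u'(t)=2\mu_\xi(e^{it\xi}y),\qquad u''(t)=4|\xi\cdot e^{it\xi}y|^2.\label{convex}
\end{equation}
The first identity fixes our normalization of $\mu$.

We use the following facts from \cite{Sj,HeL}. For $x\in Z$, we have $G_x=(K_x)_\C$ and $G\cdot x\cap Z=K\cdot x$, and the decomposition $T_xM=\fk\cdot x\oplus i\fk\cdot x\oplus N_x$ is orthogonal. The set $M^\reg=G\cdot Z^\reg$ is open and fibers over the K\"ahler manifold $X^\reg=Z^\reg/K$, whose tangent space at $[x]$ is isometric to $N_x$. We make two assumptions.
\begin{itemize}
\item[(A)] The complement of $M^\reg$ is a proper analytic subset of $M$.
\item[(B)] For some $k_0\geq1$, the space $\Quant_{k_0}(M)^K$ is nonzero. For some $p\ge1$, there are bounded invariant holomorphic sections $\sigma_0,\dots,\sigma_d$ of $L^p$ that define an injective map $X^\reg\to\C P^d$.
\end{itemize}
Assumption (A) says that generic orbits meet $Z$, which is what allows half-forms to be reduced. It implies that $X^\reg$ is connected. We assume $m>0$, since otherwise the identity component of $K$ acts trivially.

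In the \textbf{linear case}, $M$ is a unitary representation $V$ and $L$ has an invariant frame of squared norm $e^{-|v|^2}$. The bundle $\delta$ is the trivial bundle twisted by a character $\chi$ of $G$ with $|\chi|^{-2}=|\det|$. Invariant sections are then functions satisfying
\begin{equation}
f(g\cdot v)=\chi(g)f(v).\label{semiinv}
\end{equation}
In the compact and linear cases, and for $T^*(K^r)$, geometric invariant theory gives (A) and the second half of (B) as soon as there is a regular point. For $T^*(K^r)$, points of principal orbit type in the zero section are regular, and the constant function gives an invariant state.

\subsection{Integration over complex orbits}

Let $H\subset K$ be a closed subgroup and let $\fm=\fh^\perp$, with respect to an invariant inner product on $\fk$. By a theorem of Mostow \cite{Mo}, the map $[\kappa,\xi]\mapsto\kappa e^{i\xi}H_\C$ is a diffeomorphism of $K\times_H\fm$ onto $G/H_\C$. Write $S=\operatorname{ad}\xi$, let $P_\fh$ and $P_\fm$ be the orthogonal projections, and put
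\[
D(\xi)=\det\Big(\cos (S)\,P_\fh+\frac{\sin S}{S}\,P_\fm\Big).
\]

\begin{proposition}\label{mostow.prop}
The invariant measure on $G/H_\C$ is a constant multiple of the image of $D(\xi)\,d\kappa\,d\xi$. If $K$ and $H$ are connected, the pullback of an invariant holomorphic volume form on $G/H_\C$ by $\xi\mapsto e^{2i\xi}H_\C$ is a constant multiple of $D(\xi)\,d\xi$.
\end{proposition}

\begin{proof}
For the first claim, we compute Haar measure on $G$ in the coordinates $\kappa e^{i\xi}e^{i\eta}$, $\eta\in\fh$, at $\eta=0$. After right translation, variations $\dot\xi$ and $\dot\eta$ produce the vectors $S^{-1}(e^{iS}-1)\dot\xi$ and $ie^{iS}\dot\eta$. Modulo $\fk$, these equal $i(\sin S/S)\dot\xi$ and $i\cos(S)\dot\eta$, so the Jacobian is $D(\xi)$.

For the second claim, the left-translated derivative of $\xi\mapsto e^{2i\xi}$ is $2ie^{-iS}\sin S/S$. Since $\det e^{iS}=1$, the pullback has density proportional to
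\[
\det\Big(e^{iS}P_\fh+\frac{\sin S}{S}P_\fm\Big).
\]
For $\eta\in\fh$, we have $e^{iS}\eta=\cos(S)\eta+(\sin S/S)(iS\eta)$, with $S\eta\in\fm$. Column operations therefore turn this determinant into $D(\xi)$.
\end{proof}

Take $H=K_x$ with $x$ regular. The group $G_x$ acts on $L_x$ and on $\det T_xM$ by characters of finite order, so $\Phi$ and $|\det dg_x|$ are well defined on the orbit. By (\ref{convex}), the function $\xi\mapsto\Phi(e^{i\xi}x)$ on $\fm$ is convex along rays and equals $2|\xi\cdot x|^2+O(|\xi|^3)$. Hence it is proper, its sublevel sets are star shaped, and $0$ is its only critical point. The measure $\nu_x$ is the image under this function of
\begin{equation}
|\det d(e^{i\xi})_x|\,D(\xi)\,d\xi,\label{density}
\end{equation}
where $d\xi$ is normalized by the metric $|\xi\cdot x|$. This proves (\ref{laplace}) and shows that $\nu_x([0,t])$ is continuous in $x$. It also gives
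\begin{equation}
\nu_x([0,t])\sim\frac{(\pi t/2)^{m/2}}{\Gamma(m/2+1)},\qquad t\to0.\label{small}
\end{equation}
Because of (\ref{small}), it will always suffice to compute $\nu_x$ up to a positive factor.

We need one more formula. Suppose $K$ is connected, $T$ is a maximal torus, and $\fn$ is the sum of the positive root spaces. By the Iwasawa decomposition, the invariant measure on $G/T_\C$ is the image of the product of the Haar measures on $K$ and $\exp\fn$ \cite[Chapter I]{Hel}. If no root vanishes at $v\in\mathfrak t_\C$, then $g\mapsto\mathrm{Ad}_gv$ maps $\exp\fn$ diffeomorphically onto $v+\fn$ with constant Jacobian. Thus,
\begin{equation}
\int_{\mathrm{Ad}_Gv}F=c(v)\int_K\int_\fn F(\mathrm{Ad}_\kappa(v+u))\,du\,d\kappa.\label{schur}
\end{equation}
For matrices, this is the Schur decomposition familiar from the study of the Ginibre ensemble \cite{Gi}.

\subsection{Slices}\label{slice.sec}

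Fix any $x_0\in Z$, and write $H=K_{x_0}$, $\fm=\fh^\perp$, and $N=N_{x_0}$. A subscript or superscript $N$ will indicate an object attached to the linear action of $H$ on $N$.

The holomorphic slice theorem \cite{Sj,HeL} identifies a $G$-invariant neighborhood of $x_0$ with
\[
G\times_{H_\C}U\cong K\times_H(\fm\times U).
\]
Here $U\subset N$ is the preimage of a small Stein neighborhood of the origin in $N/\!\!/H_\C$, and the derivative of $U\to M$ at $0$ is the inclusion of $N$. A point $v\in U$ lies in $G\cdot Z$ exactly when $H_\C\cdot v$ is closed. It follows that $U\cap M^\reg=U\cap N^\reg$. In particular, $N$ has regular points.

Choose sections of $L$ and $\delta$ over $U$ that are nonzero at $0$, project them onto the appropriate $H$-types, and shrink $U$. We obtain holomorphic frames $e$ and $\eta$ that transform under $H_\C$ by characters $\chi_L$ and $\chi_\delta$. Since $\mu(x_0)=0$, the character $\chi_L$ has finite order. Since $\fg\cdot x_0$ is the complexification of a real representation, $|\chi_\delta|^{-2}=|\det_N|$. Put
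\[
\varphi(\xi,v)=-\log|e^{i\xi}\cdot e(v)|^2,\qquad A(\xi,v)=D(\xi)\,|e^{i\xi}\cdot\eta(v)|^{-2}.
\]
Multiplying $e$ by the exponential of an invariant polynomial of degree at most two, we can arrange that $\varphi(0,v)=|v|^2+O(|v|^3)$. Because $d\mu$ vanishes on $N$, (\ref{convex}) then gives
\begin{equation}
\varphi(\xi,v)=2|\xi\cdot x_0|^2+|v|^2+O\big((|\xi|+|v|)^3\big).\label{taylor}
\end{equation}

A nonzero element of $\Quant_{k_0}(M)^K$ restricts to a nonzero section over $U$. Its first nonzero Taylor term is a polynomial satisfying (\ref{semiinv}) for the character
\begin{equation}
\chi=\chi_L^{k_0}\chi_\delta.\label{chi}
\end{equation}
Thus, $N$ with this character satisfies our standing assumptions.

For $v\in N^\reg$, let $\tau_v$ be the invariant measure on $H_\C\cdot v$, multiplied at $g\cdot v$ by $|\det_Ng|$.

\begin{proposition}\label{local.prop}
Let $v\in U\cap N^\reg$ and $x\in Z\cap G\cdot v$. Then $\nu_x$ is proportional to the image of the measure $A(\xi,y)\,d\xi\,d\tau_v(y)$ on $\fm\times H_\C\cdot v$ under $\varphi-\min\varphi$. There is a constant $C$ such that, for all sufficiently small $|v|$ and $t$, the set where $\varphi-\min\varphi\le t$ is contained in
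\[
\{|\xi|^2+|y|^2\le C(|v|^2+t)\}.
\]
\end{proposition}

\begin{proof}
At the point $\kappa e^{i\xi}g\cdot v$, with $g\in H_\C$, the function $\Phi$ differs from $\varphi(\xi,g\cdot v)$ by a constant. The Jacobian in the definition of $\nu_x$ is proportional to
\[
|e^{i\xi}g\cdot\eta(v)|^{-2}=|{\det}_N g|\,|e^{i\xi}\cdot\eta(g\cdot v)|^{-2}.
\]
The first claim follows by integrating first over $H_\C/G_v$ and then over $G/H_\C$, using Proposition \ref{mostow.prop}.

For the second claim, $r^2=|\xi|^2+|y|^2$ is a $K$-invariant function on the neighborhood. By (\ref{taylor}), we have $c^{-1}r^2\le\varphi\le cr^2$ for $r\le r_0$. The subset $\{\varphi\le\varphi(0,v)+t\}$ of $G\cdot v$ is a sublevel set of $\Phi$, and is therefore connected modulo $K$. It contains $v$ and misses the shell $c(c|v|^2+t)<r^2\le r_0^2$. Hence $r^2\le c(c|v|^2+t)$ on it.
\end{proof}

\section{The ``quantization commutes with reduction'' map}\label{map.sec}

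\subsection{Quantization of the reduced phase space}

Following \cite{HL}, we quantize $X$ by quantizing its regular part. If the stabilizers act trivially on its fibers, $L^k\otimes\delta$ descends from $M^\reg$ to $X^\reg$. Otherwise, there are no invariant sections and both Hilbert spaces are zero.

At a regular point $x$, we contract $n$-forms with the vectors $\xi_j\cdot x$, where $\{\xi_j\}$ is an orthonormal basis of $\fk_x^\perp$. Up to sign, this identifies the canonical bundles of $M$ and $X^\reg$ at $x$. The descended bundle is therefore locally the product of the reduced prequantum bundle and a half-form bundle. The contraction multiplies the norm of an $n$-form, and hence the squared norm of a half-form, by a constant times $\vol(K\cdot x)$. Since $Z^\reg\to X^\reg$ is a Riemannian submersion, we arrive, after normalizing the constant, at the following description.

\begin{definition}
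The space $\Quant_k(X)$ consists of the invariant holomorphic sections $s$ of $L^k\otimes\delta$ over $M^\reg$ for which the squared norm $\int_{Z^\reg}|s|^2$, taken with respect to Riemannian measure, is finite. The map $B_k$ is restriction from $M$ to $M^\reg$.
\end{definition}

Up to constants, this is the map of \cite{HK} for free actions and the map of \cite{HL} for $T^*(K)$. When $M$ is noncompact, finiteness of $\|B_ks\|$ is part of the assertion that $B_k$ is a multiple of an isometry.

\begin{proposition}\label{norm.prop}
For each invariant section $s$ over $M^\reg$ and each Borel function $F\ge0$, we have
\[
\int_{M^\reg}F(\Phi)|s|^2=\int_{Z^\reg}|s(x)|^2\int_0^\infty F(t)e^{-kt}\,d\nu_x(t)\,dx .
\]
\end{proposition}

\begin{proof}
Invariance gives $|s(g\cdot x)|^2=e^{-k\Phi(g\cdot x)}|\det dg_x|^{-1}|s(x)|^2$. At $x$, the volume measure of $M$ is the product of $d_xy$ and the volume measure of $X^\reg$. At $g\cdot x$, it is therefore $|\det dg_x|^2$ times this product. We integrate over each orbit and note that the volume measure of $Z^\reg$ pushes forward to $\vol(K\cdot x)$ times that of $X^\reg$.
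\end{proof}

\subsection{The criterion}\label{criterion.sec}

\begin{proof}[Proof of Theorem \ref{criterion.thm}]
Suppose $\nu_x=\nu$ for all $x$, and let $J_k=\int e^{-kt}d\nu$. By Proposition \ref{norm.prop},
\[
\int_{M^\reg}|s|^2=J_k\int_{Z^\reg}|s|^2.
\]
Assumption (B) shows that $J_k\le J_{k_0}<\infty$ for $k\ge k_0$, so $B_k$ is a multiple of an isometry. It is onto because square-integrable holomorphic sections extend across proper analytic subsets. Thus, Point 3 implies Point 1, which clearly implies Point 2.

Now assume Point 2. Multiplying the section in (B) by a power of some $\sigma_i$, we obtain a nonzero $s\in\Quant_k(M)^K$ with $k$ as large as we wish. Let $\rho$ be the image on $X^\reg$ of the finite measure $|s|^2dx$ on $Z^\reg$. On $X^\reg\times X^\reg\times[0,\infty)$, consider the finite measures
\[
\lambda_1=e^{-kt}d\nu_x(t)\,d\rho(x)\,d\rho(x'),\qquad
\lambda_2=e^{-kt}d\nu_{x'}(t)\,d\rho(x)\,d\rho(x').
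\]
For $x\in Z^\reg$, let $P(x)$ be the rank-one matrix with entries $\langle\sigma_i(x),\sigma_j(x)\rangle$, and put
\[
\Theta(x,x',t)=e^{-pt}P(x)\otimes P(x').
\]
Then $\Theta$ is a bounded continuous map into a space of Hermitian matrices. It is injective: its value determines the two points $[\sigma(x)]$ and $[\sigma(x')]$, hence $x$ and $x'$, and hence $t$.

A monomial of degree $j$ in the entries of $\Theta$ has the form
\[
e^{-jpt}\langle\sigma^\alpha,\sigma^\beta\rangle(x)\,\langle\sigma^{\alpha'},\sigma^{\beta'}\rangle(x'),
\]
where all four multi-indices have length $j$. By Proposition \ref{norm.prop}, its integrals against $\lambda_1$ and $\lambda_2$ are
\[
\langle s\sigma^\alpha,s\sigma^\beta\rangle_M\,\langle s\sigma^{\alpha'},s\sigma^{\beta'}\rangle_X
\quad\text{and}\quad
\langle s\sigma^\alpha,s\sigma^\beta\rangle_X\,\langle s\sigma^{\alpha'},s\sigma^{\beta'}\rangle_M .
\]
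All four sections lie in $\Quant_{k+jp}(M)^K$, where the two inner products are proportional. The two integrals are therefore equal.

The compactly supported measures $\Theta_*\lambda_1$ and $\Theta_*\lambda_2$ thus have the same moments, and so they coincide. Since $\Theta$ is continuous and injective, $\lambda_1$ and $\lambda_2$ agree on compact sets and are equal. As $s$ is nonzero almost everywhere, $\nu_x=\nu_{x'}$ for almost all pairs. Continuity gives Point 3.

Finally, suppose the metric is real analytic. By (\ref{density}), $\nu_x([0,t])$ is the integral of an analytic density over a sublevel set of a proper analytic function with no positive critical value. It is therefore analytic for $t>0$. By the analytic Morse lemma, it is given for small $t$ by the convergent series
\[
\Big(\frac{\pi t}2\Big)^{m/2}\sum_{j\ge0}\frac{b_j(x)\,t^j}{\Gamma(m/2+j+1)},\qquad b_0=1 .
\]
Hence $\nu_x$ and the sequence $b_j(x)$ determine each other.
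\end{proof}

\section{Linear actions}\label{linear.sec}

In this section, we are in the linear case, and our goal is the following result.

\begin{theorem}\label{linear.thm}
The following are equivalent: the reduction of $V$ is unitary; the functions $b_j$, $j\ge1$, vanish on $Z^\reg$; and $V$ is of adjoint type.
\end{theorem}

Passing to the identity component of $K$ does not change the orbit measures, and it can only enlarge $Z^\reg$, in which the original regular set is open and dense. We may therefore assume that $K$ is connected.

Two of the implications are short. If $V$ is of adjoint type, each regular point is conjugate to a point $v$ whose adjoint component lies in a Cartan subalgebra. In (\ref{schur}) we then have $\Phi(v+u)=|u|^2$, so that $\nu_v([0,t])$ is proportional to $t^{m/2}$. By (\ref{small}) and Theorem \ref{criterion.thm}, the reduction is unitary. If the reduction is unitary, each $b_j$ is constant. But $b_j(av)=a^{-2j}b_j(v)$ for $a>0$, so $b_j=0$.

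The remaining implication follows from the next three propositions.

\subsection{Complex critical points}

Consider the connected complex manifold
\[
\mathcal M=\{(v,w)\in V^\reg\times V^*: w(\fg\cdot v)=0\},
\]
of dimension $2n-m$. It consists of the pairs for which $v$ is a critical point of $w|_{G\cdot v}$. Let $\mathcal M^\circ$ be the subset where this critical point is nondegenerate. Its complement is analytic, so $\mathcal M^\circ$ is connected.

Near $v$, the orbit carries an invariant holomorphic volume form $\omega_0$, unique up to a constant. Let $\omega$ be the form equal to $\chi(g)^{-1}\omega_0$ at $g\cdot v$. For $(v,w)\in\mathcal M^\circ$, choose holomorphic coordinates on the orbit in which
\begin{equation}
w=w(v)-\textstyle\sum z_j^2,\qquad \omega=(a+O(z))\,dz,\quad a\ne0.\label{morse}
\end{equation}
The formal stationary phase expansion of $\int e^{tw}\omega$ at $v$ is then
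\[
a\,e^{tw(v)}(\pi/t)^{m/2}\Big(1+\sum_{j\ge1}\beta_j(v,w)t^{-j}\Big).
\]
The coefficients $\beta_j$ do not depend on the choices made. In any coordinates, they are rational expressions in the Taylor coefficients of $w$ and $\omega$, with only the Hessian and the value of $\omega$ in the denominator. They are therefore holomorphic on $\mathcal M^\circ$.

\begin{proposition}\label{continue.prop}
If $b_j$ vanishes on $Z^\reg$, then $\beta_j$ vanishes on $\mathcal M^\circ$.
\end{proposition}

\begin{proof}
For $v\in Z^\reg$, let $w=-\langle\,\cdot\,,v\rangle$, so that $(v,w)\in\mathcal M$. For $\xi\in\fk_v^\perp$, we have
\[
\Phi(e^{i\xi}v)=w(v)-w(e^{2i\xi}v),\qquad |\det e^{i\xi}|=\chi(e^{2i\xi})^{-1}.
\]
By (\ref{density}) and Proposition \ref{mostow.prop}, the integral in (\ref{laplace}) is a constant times $e^{-kw(v)}\int e^{kw}\omega$, taken over a neighborhood of $v$ in the real submanifold $\{e^{2i\xi}v\}$. Thus, $(v,w)\in\mathcal M^\circ$ and $b_j(v)=\beta_j(v,w)$. These pairs form a totally real submanifold of real dimension $2n-m$. A holomorphic function on $\mathcal M^\circ$ that vanishes there is identically zero.
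\end{proof}

\subsection{The Euler characteristic of an orbit}

\begin{proposition}\label{euler.prop}
If $\beta_j=0$ on $\mathcal M^\circ$ for all $j\ge1$, then the stabilizer of a regular point contains a maximal torus of $K$.
\end{proposition}

\begin{proof}
Choose a nonzero polynomial $f$ satisfying (\ref{semiinv}) and a point $v\in Z^\reg$ with $f(v)\neq0$. Then $\chi$ is trivial on $G_v$. The orbit $Y=G\cdot v$ is a closed subvariety of $V$. On its finite cover $\tilde Y=G/G_v^0$, the form $\omega$ is globally defined. We regard functions on $V$ as functions on $\tilde Y$. Let $C=K/K_v^0$, an oriented, totally real $m$-cycle in $\tilde Y$, and put
\[
F(t)=\int_Ce^{tw}\omega,\qquad w\in V^*.
\]
We will compute the self-intersection number of $C$ from $F$.

\emph{Step 1: the choice of $w$.} The conormal variety
\[
\Lambda=\{(y,w)\in Y\times V^*: w(T_yY)=0\}
\]
is irreducible of dimension $n$. Its boundary in $\mathbb P(V\oplus\C)\times V^*$ has smaller dimension, and so projects onto a proper closed subvariety of $V^*$. If $w$ is outside this subvariety, $|d(w|_Y)|$ is bounded below outside a compact set. Indeed, otherwise there would be points $(y_i,w_i)\in\Lambda$ with $y_i\to\infty$ and $w_i\to w$.

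Over a smaller Zariski open set, $\Lambda\to V^*$ is a finite covering. There $w|_Y$ has finitely many critical points, all nondegenerate. The critical value at $y$ is locally a holomorphic function of $w$, and its differential is $y$. For generic $w$, the critical values on $Y$ are therefore distinct.

Finally, $\int_Cf\omega=f(v)\int_C\omega_0\ne0$, and $f$ is a linear combination of powers of linear forms. Hence $F$ is not identically zero for generic $w$. We fix $w$ with all of these properties.

\emph{Step 2: thimbles.} Choose $\theta$ so that $\operatorname{Im}(e^{i\theta}w)$ separates the critical points on $Y$, and let $h=\operatorname{Re}(e^{i\theta}w)$. The induced metric on $\tilde Y$ is complete. By Step 1, $h$ is a Morse function satisfying the Palais--Smale condition, and all its critical points have index $m$. Its gradient flow preserves $\operatorname{Im}(e^{i\theta}w)$, so no flow line joins two critical points.

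Let $\Gamma_c^\theta$ be the descending disk of a critical point $c\in\tilde Y$, cut off at $h=-R$ for large $R$. By Morse theory \cite{Pal}, these disks form a basis of $H_m(\tilde Y,\{h\le-R\})$. We write
\[
[C]=\sum_cq_c(\theta)[\Gamma_c^\theta],
\]
with integers $q_c(\theta)$ independent of $R$. To orient the disks, we fix coordinates (\ref{morse}) at each $c$, compatibly with the deck transformations, and write $a_c$ for the constant $a$. The boundary of the piece $\Gamma_c^\theta\cap\{h\ge h(c)-u\}$ lies in a fiber of $w$. For small $u$, this piece is homologous, relative to the fiber, to a ball in $e^{-i\theta/2}\R^m$. We use the orientation coming from $\R^m$.

The disks $\Gamma_c^{\theta+\pi}$ are the ascending disks of $h$. An ascending and a descending disk meet only if they have the same center, and their intersection number is then a sign depending only on $m$. Thus,
\begin{equation}
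C\cdot C=\pm\sum_cq_c(\theta)\,q_c(\theta+\pi).\label{selfint}
\end{equation}

\emph{Step 3: the integrals.} Let $I_c(u)$ be the integral of $\omega$ over $\Gamma_c^\theta\cap\{h\ge h(c)-u\}$. For small $u$, term-by-term integration in the coordinates (\ref{morse}) gives the convergent series
\[
I_c(u)=a_c\pi^{m/2}\sum_{j\ge0}\frac{\beta_j\,(e^{-i\theta}u)^{m/2+j}}{\Gamma(m/2+j+1)},\qquad\beta_0=1.
\]
By hypothesis, only the first term is present. Up to a constant, $I_c'(u)$ is the integral of $\omega/dw$ over a compact cycle in the smooth part of a fiber of $w$. By Leray's residue formula, it is analytic for all $u>0$. Hence $I_c(u)$ equals the first term for all $u$.

Stokes' theorem now shows that on the ray $\arg t=\theta$,
\begin{equation}
F(t)=(\pi/t)^{m/2}\sum_cq_c(\theta)\,a_c\,e^{tw(c)}+O(e^{-R|t|})\label{sum}
\end{equation}
for every $R$. The error term is holomorphic and of exponential type on $\{|t|\ge1,\ |\arg t-\theta|\le\pi\}$, and it decays faster than every exponential on the central ray. By the Phragm\'en--Lindel\"of principle, it is zero.

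\emph{Step 4: comparison.} Formula (\ref{sum}), without the error term, holds also for $\theta+\pi$, with the analytically continued branch of $t^{m/2}$. A deck transformation multiplies $C$ and $\omega$ by the same sign. The product $q_c(\theta)a_c$ is therefore the same for all $c$ over a given critical point of $Y$. Since the critical values on $Y$ are distinct, linear independence of exponentials gives $q_c(\theta+\pi)=q_c(\theta)$. These integers are not all zero, because $F\ne0$. By (\ref{selfint}),
\[
C\cdot C=\pm\sum_cq_c(\theta)^2\ne0 .
\]
The normal bundle of the totally real manifold $C$ is isomorphic to its tangent bundle. Thus, $K/K_v^0$ has nonzero Euler characteristic. By the theorem of Hopf and Samelson \cite{HS}, $K_v$ has maximal rank. The stabilizers of all regular points are conjugate.
\end{proof}

\subsection{Stabilizers of maximal rank}

The list of representations that appears in the next proof is classical; compare \cite{HH}.

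\begin{proposition}\label{rank.prop}
If $\beta_j=0$ on $\mathcal M^\circ$ for all $j\ge1$, then $V$ is of adjoint type.
\end{proposition}

\begin{proof}
Let $v$ be as in the previous proof and let $T\subset K_v$ be a maximal torus of $K$. The character $\chi$ is trivial on $T$ and hence trivial. We have $V=\fg\cdot v\oplus N_v$, where $T$ acts trivially on $N_v$. Each nonzero weight of $V$ is therefore a root and has multiplicity one.

The highest weight of a nontrivial irreducible summand must then be the highest root or the highest short root of a simple ideal of $\fk$. Either representation has the short roots of that ideal among its weights. Consequently, each simple ideal contributes at most one summand. The orbits are thus products, and $\beta_1$ is a sum of contributions from the summands. Each contribution is homogeneous of degree $-1$ in its own component of $w$, and so each vanishes.

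It remains to exclude the highest short root in types $B_r$ and $C_r$ ($r\ge2$), $F_4$, and $G_2$. These representations are the complexifications of the following spaces $E$:
\[
\begin{array}{llc}
\text{type}&E&d\\ \hline
B_r&\R^{2r+1}&2r\\
C_r&\text{traceless Hermitian $r\times r$ quaternionic matrices}&4\\
F_4&\text{traceless Hermitian $3\times3$ octonionic matrices}&8\\
G_2&\R^7&6
\end{array}
\]
In each case, the orbits are those of the isotropy representation of a symmetric space whose restricted roots form a system of type $A$ with multiplicity $d$. Let $\mathfrak a$ be a Cartan subspace and $\Pi$ the product of the positive restricted roots. The radial part of the Laplacian of $E$ is \cite[Chapter II, \S3]{Hel}
\[
\Pi^{-d/2}(\Delta_{\mathfrak a}-Q)\Pi^{d/2},\qquad Q(x)=\frac{d(d-2)}4\sum_{\alpha>0}\frac{|\alpha|^2}{\alpha(x)^2}.
\]
For $x$ and $y$ in the open Weyl chamber, Laplace's method gives
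\[
\int_Ke^{t\langle\kappa x,y\rangle}d\kappa\sim\frac{c\,e^{t\langle x,y\rangle}}{t^{m/2}\,\Pi(x)^{d/2}\Pi(y)^{d/2}}\Big(1+\frac{\beta_1(x,y)}t+\cdots\Big),
\]
and the expansion may be differentiated in $x$. The left side is an eigenfunction of the Laplacian with eigenvalue $t^2|y|^2$. Comparing terms gives $2\langle y,\nabla_x\beta_1\rangle=Q(x)$. Since $d>2$, this contradicts $\beta_1=0$.
\end{proof}

This completes the proof of Theorem \ref{linear.thm}.

\medskip
\begin{proof}[Proof of Theorem \ref{hc.thm}]
Take $V=E\otimes\C$ and $\chi=1$. Points of principal orbit type in $E$ belong to $Z^\reg$. For generic $(x,y)$ in the given open set, $\langle\,\cdot\,,y\rangle$ is a Morse function on $K\cdot x$ with distinct critical values. The hypothesis then forces every $\beta_j$ to vanish at each critical point. The resulting pairs fill a nonempty open subset of the real locus of $\mathcal M^\circ$, which is totally real of dimension $2n-m$. Hence the $\beta_j$ vanish identically, and Proposition \ref{rank.prop} applies.
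\end{proof}

\section{The singularities of the reduced phase space}

We now return to a general $M$ and use the notation of Section \ref{slice.sec}. In particular, $N$ carries the character (\ref{chi}).

\subsection{Exact unitarity}

\begin{proof}[Proof of Theorem \ref{sing.thm}]
The linear statement is contained in Theorem \ref{linear.thm}. Suppose that the reduction of $M$ is unitary, so that $\nu_x=\nu$ for all $x$. Fix $v\in Z_N^\reg$, and apply Proposition \ref{local.prop} to $\varepsilon v$ for small $\varepsilon>0$.

We substitute $(\varepsilon\xi,\varepsilon y)$ for $(\xi,y)$. As a function of $t$, the quantity $\nu([0,\varepsilon^2t])$ is then proportional to the measure of
\[
\{(\xi,y)\in\fm\times H_\C\cdot v:\ \varphi_\varepsilon-\min\varphi_\varepsilon\le t\},\qquad\varphi_\varepsilon(\xi,y)=\varepsilon^{-2}\varphi(\varepsilon\xi,\varepsilon y),
\]
with respect to $A(\varepsilon\xi,\varepsilon y)\,d\xi\,d\tau_v(y)$. For fixed $t$, Proposition \ref{local.prop} shows that these sets stay in a compact set as $\varepsilon\to0$. On that set, $\varphi_\varepsilon\to2|\xi\cdot x_0|^2+|y|^2$ uniformly, by (\ref{taylor}).

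Let $\gamma$ be the image of $d\xi$ under $\xi\mapsto2|\xi\cdot x_0|^2$. Using (\ref{small}), we obtain
\[
\frac{(\gamma*\nu_v^N)([0,t])}{(\gamma*\nu_v^N)([0,1])}=\lim_{\varepsilon\to0}\frac{\nu([0,\varepsilon^2t])}{\nu([0,\varepsilon^2])}=t^{m/2}.
\]
The Laplace transforms of $\gamma$ and $\gamma*\nu_v^N$ are thus multiples of powers of $k$. The same is then true for $\nu_v^N$, so that $b_j^N(v)=0$ for all $j\ge1$. By Theorem \ref{linear.thm}, $N$ is of adjoint type.
\end{proof}

\subsection{Asymptotic unitarity: necessity}\label{peak.sec}

For the rest of the paper, $M$ is compact. In Theorem \ref{asym.thm}, Point 3 clearly implies Point 2. We now show that Point 2 implies Point 1.

Restrict $k$ to the progression on which $\chi_L^k=\chi_L^{k_0}$. For a nonzero polynomial $f$ on $N$ satisfying (\ref{semiinv}), the formula
\[
s_k(g\cdot v)=f(\sqrt k\,v)\;g\cdot\big(e(v)^k\otimes\eta(v)\big)
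\]
defines an invariant holomorphic section over $G\times_{H_\C}U$. At $\kappa e^{i\xi}v$, its squared norm is
\[
|f(\sqrt kv)|^2e^{-k\varphi(\xi,v)}|e^{i\xi}\cdot\eta(v)|^2.
\]
Multiply $s_k$ by a $K$-invariant cutoff function that has small support and equals $1$ near $K\cdot x_0$. By (\ref{taylor}), $\bar\partial$ of the product is exponentially small in $k$. H\"ormander's estimate, followed by the local elliptic estimate, gives a correction that makes the product holomorphic on $M$ and is exponentially small in the supremum norm. We average the correction over $K$, and again call the resulting section $s_k$.

Rescaling by $\sqrt k$ gives
\begin{equation}
\|s_k\|^2\sim C_1k^{-\frac12\dim\fm-\dim_\C N}\int_N|f|^2e^{-|v|^2}.\label{peak1}
\end{equation}
To compute the other norm, we use the local normal form for momentum maps \cite[Section 2]{SL}. It provides an equivariant diffeomorphism near $K\cdot x_0$, equal to the identity to first order along this orbit, that carries $K\times_H(\{0\}\times Z_N)$ onto $Z$. The set $Z_N^\reg$ is a semialgebraic cone and so has locally finite volume. In particular, $Z^\reg$ has finite volume, and the correction to $s_k$ is negligible there. The same rescaling and dominated convergence give
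\begin{equation}
\|B_ks_k\|^2\sim C_2k^{-\frac12\dim_\R Z_N^\reg}\int_{Z_N^\reg}|f|^2e^{-|v|^2}.\label{peak2}
\end{equation}
The positive constants $C_1$ and $C_2$ do not depend on $f$.

By Point 2, the ratio of the integrals in (\ref{peak1}) and (\ref{peak2}) is independent of $f$. By dilation, the same holds with $e^{-k|v|^2}$ in place of $e^{-|v|^2}$, for each $k$. The proof that Point 2 implies Point 3 in Theorem \ref{criterion.thm} used only the sections $s\sigma^\alpha$, and on $N$ these may be taken to be polynomials. The reduction of $N$ is therefore unitary, and $N$ is of adjoint type by Theorem \ref{linear.thm}.

\subsection{Asymptotic unitarity: sufficiency}

The Hessian of $\Phi$ on the group degenerates as we approach a singular point, so (\ref{laplace}) need not be uniform in $x$. For slices of adjoint type, formula (\ref{schur}) removes the degeneracy.

\begin{proposition}\label{uniform.prop}
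Suppose that every slice representation is of adjoint type and that $\varepsilon$ is small. Then the functions $b_j$ are bounded, and (\ref{laplace}) holds uniformly on $Z^\reg$. Furthermore, $Z$ has a neighborhood $W$ such that $\Phi<\varepsilon$ on $W\cap M^\reg$.
\end{proposition}

\begin{proof}
By compactness, it suffices to work near one point $x_0$. Let $\mathfrak c\subset N$ be the sum of the trivial summand and a Cartan subalgebra of the adjoint summand, and let $\fn$ be the corresponding sum of positive root spaces. Each regular orbit near $x_0$ passes through a small $v\in\mathfrak c$. The functions $\varphi$ and $A$ are $H$-invariant. Thus, Proposition \ref{local.prop} and (\ref{schur}) show that $\nu_x$ is proportional to the image of
\[
A(\xi,v+u)\,d\xi\,du\quad\text{on }\fm\times\fn
\]
under $\varphi(\xi,v+u)-\min\varphi$.

By Proposition \ref{local.prop}, the set where this function is at most $\varepsilon$ lies in a small ball. On that ball, (\ref{taylor}) shows that the Hessian in $(\xi,u)$ is positive definite, uniformly for all small $v\in\mathfrak c$, including the singular ones. Laplace's method therefore applies uniformly in $v$. The proportionality factor is fixed by the leading term in (\ref{laplace}), and the first assertion follows. Finally, $\min\varphi\ge0$, so $\Phi\le\varphi<\varepsilon$ near $K\cdot x_0$.
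\end{proof}

\begin{proof}[End of the proof of Theorem \ref{asym.thm}]
Assume Point 1. Identify $\fk^*$ with $\fk$, and let $\mathcal R$ be the vector field $y\mapsto i\mu(y)\cdot y$. By (\ref{convex}), each invariant section satisfies
\begin{equation}
\mathcal R|s|^2=(-2k|\mu|^2+O(1))|s|^2,\label{flow}
\end{equation}
where the bounded term comes from $\delta$ and does not depend on $k$ or $s$. We also have $\mathcal R|\mu|^{2q}=O(|\mu|^{2q})$. The divergence theorem, applied to $|\mu|^{2q}|s|^2\mathcal R$, gives
\[
2k\int_M|\mu|^{2q+2}|s|^2\le C_q\int_M|\mu|^{2q}|s|^2,\qquad q=0,1,2,\dots.
\]
Hence the integral of $|s|^2$ over the complement of $W$ is $O(k^{-\infty})\|s\|^2$. Propositions \ref{norm.prop} and \ref{uniform.prop} now show that for each $q\ge1$,
\begin{equation}
\|s\|^2=\Big(\frac\pi{2k}\Big)^{m/2}\int_{Z^\reg}|s|^2\Big(1+\sum_{j=1}^{q-1}b_jk^{-j}+O(k^{-q})\Big),\label{full}
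\end{equation}
uniformly in $s\in\Quant_k(M)^K$. The case $q=1$ is the estimate in Point 3.

To prove surjectivity, let $s\in\Quant_k(X)$. By the same two propositions, $s$ is square integrable on $W$. It therefore extends holomorphically to $W$, and is bounded on $\{|\mu|\le a\}$ for some $a>0$. The flow of $-\mathcal R$ preserves $G$-orbits and decreases the nonnegative function $\Phi$ at the rate $2|\mu|^2$. Every point of $M^\reg$ thus flows into $\{|\mu|\le a\}$. For large $k$, (\ref{flow}) shows that $|s|$ does not decrease on the way. Hence $s$ is bounded on $M^\reg$, and it extends to $M$ by Riemann's theorem.
\end{proof}

\begin{corollary}\label{analytic.cor}
Suppose that the metric is real analytic and that $c_kB_k^*B_k=I+O(k^{-\infty})$ for some constants $c_k$. Then the reduction is unitary.
\end{corollary}

\begin{proof}
By Theorem \ref{asym.thm}, the expansion (\ref{full}) holds. Suppose $b_1,\dots,b_{j-1}$ are constant. Apply (\ref{full}) to the sections of Section \ref{peak.sec}, with $f=1$, concentrating at two regular points $x$ and $x'$. Comparing terms of order $k^{-j}$ gives $b_j(x)=b_j(x')$. The result follows by induction and Theorem \ref{criterion.thm}.
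\end{proof}

\section{Existence of unitary reductions}

\subsection{Homogeneous K\"ahler manifolds}

\begin{proof}[Proof of Theorem \ref{homog.thm}]
Let $K'$ be the transitive group, and choose a regular point whose stabilizer has identity component $T$. Let $F$ be the component of the fixed point set $M^T$ through this point. On $F$, the momentum map takes values in $\mathfrak t^*$ and is constant, so $F\subset Z$. At each $x\in F\cap Z^\reg$, we have $T_xF=N_x$. The image of $F\cap Z^\reg$ in $X^\reg$ is therefore open as well as closed, and hence is everything.

Since $T_xF=(\fk'\cdot x)^T=(\fk')^T\cdot x$, the centralizer of $T$ in $K'$ carries any point of $F$ to any other. It thus suffices to describe $\nu_x$, for $x\in F\cap Z^\reg$, in terms of the action of $T$ alone.

Let $\lambda:\C^*\to T_\C$ have positive weights on $\fn$, and put
\[
M_x^+=\{y\in M:\lim_{z\to0}\lambda(z)y=x\}.
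\]
This is a complex submanifold whose tangent space at $x$ is the sum of the positive weight spaces \cite{BB}, which is $\fn\cdot x$. The set $(\exp\fn)\cdot x$ lies in $M_x^+$, contains a neighborhood of $x$ in it, and is invariant under $\lambda$. Hence it equals $M_x^+$.

A $T_\C$-invariant holomorphic function on $M_x^+$ is constant. An equivariant line bundle over $M_x^+$ therefore has, up to a scalar, at most one nowhere-vanishing holomorphic section that transforms by a character of $T$. Translating from $x$ by $\exp\fn$ produces such sections $\ell$ of $L$, $\Omega$ of the canonical bundle of $M$, and $\vartheta$ of the canonical bundle of $M_x^+$. We normalize them to have norm one at $x$.

By the Iwasawa formula for the measure on $G/T_\C$, the measure $\nu_x$ is proportional to the image of $|\Omega|^{-1}|\vartheta\wedge\bar\vartheta|$ under $-\log|\ell|^2$. This description involves only $T$. The measures $\nu_x$ are therefore proportional to one another, and they are equal by (\ref{small}). Theorem \ref{criterion.thm} applies.
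\end{proof}

The theorem applies, for example, to the action of a semisimple group $K$ on $\mathbb P(\fg\oplus\C^d)$, where we take $\dim\fg+d$ even so that half-forms exist. It also applies to the action of $SU(r)$ on the Grassmannian of $r$-planes in $\C^r\oplus\C^r$. In the latter case, the quotient is the $r$th symmetric power of $\C P^1$, and the underlying integral is known from the spherical ensemble of random matrices \cite{Kr}.

\subsection{Unitarity to all orders}

\begin{proof}[Proof of Theorem \ref{allorders.thm}]
Since the stabilizers are finite, $Z$ is a manifold, and $(x,\xi)\mapsto e^{i\xi}x$ identifies $Z\times\fk$ with an open subset of $M$. The function $\Phi$ is smooth there, and by (\ref{density}) the $b_j$ are smooth invariant functions on $Z$.

Multiply the metric of $L$ by $e^{-h}$, where $h$ is invariant, supported near $Z$, small in $C^2$, and $O(|\xi|^4)$. The curvature stays positive. The metrics along $Z$ do not change. Neither does the zero set, since it contains $Z$ and meets each $G$-orbit in at most one $K$-orbit. The function $\Phi$ is replaced by $\Phi+h$, and the density (\ref{density}) is multiplied by the square root of the ratio of the volume forms.

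Suppose that near $Z$ we have $h=u(x)\Phi^{j+1}$, with $j\ge1$. To leading order, $\Phi$ is twice the squared distance to $Z$, which has codimension $m$. If $\Delta$ is the Riemannian Laplacian, the square root is therefore
\[
1+\tfrac18\Delta h+O(|\xi|^{4j})=1+(j+1)(j+\tfrac m2)\,u\,\Phi^j+O(|\xi|^{2j+1}).
\]
Write $(a)_j=\Gamma(a+j)/\Gamma(a)$. The Gaussian average of $\Phi^j$ is $(m/2)_jk^{-j}$. Including the factor $e^{-kh}$, we find that $b_1,\dots,b_{j-1}$ are unchanged and that $b_j$ increases by
\[
\big[(j+1)(j+\tfrac m2)(m/2)_j-(m/2)_{j+1}\big]u=j\,(m/2)_{j+1}\,u .
\]
The coefficient of $u$ is nonzero. We may thus choose invariant functions $u_1,u_2,\dots$ successively so that the formal series $\sum u_j\Phi^{j+1}$ makes every $b_j$ vanish. As in Borel's lemma, we put
\[
h=\sum_{j\geq1}\psi(\Phi/\varepsilon_j)\,u_j\Phi^{j+1},
\]
where $\psi$ is a cutoff function equal to $1$ near $0$. If the $\varepsilon_j$ are small enough, $h$ is smooth and small in $C^2$. Each $b_j$ depends on only finitely many derivatives of $h$ along $Z$, so the first assertion follows from (\ref{full}).

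For the second assertion, consider the abscissa of convergence of $\int e^{-kt}d\nu_x(t)$, with $k$ real. On a compact manifold, a change of metric changes $\Phi$ on each orbit by a bounded function, and changes the measure by a factor bounded above and below. The abscissa is thus an invariant of the $G$-orbit that does not depend on the metric. By Theorem \ref{criterion.thm}, it must be the same for all regular orbits if some metric gives a unitary reduction.

Let the circle act on $\C P^3$ with weights $(-1,1,1,3)$, and let $L=\mathcal O(1)$. All stabilizers on $Z$ are finite, and the orbits with $z_0\ne0$ and $z_1\ne0$ are regular. For the Fubini--Study metric, the Laplace transform is proportional to
\[
\int_{-\infty}^\infty\frac{e^{4s}\,ds}{\big(e^{-2s}|z_0|^2+e^{2s}(|z_1|^2+|z_2|^2)+e^{6s}|z_3|^2\big)^{k+2}}.
\]
Its abscissa of convergence is $-4/3$ if $z_3\ne0$, and $0$ if $z_3=0$. Hence no metric gives a unitary reduction.
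\end{proof}

This last example also shows that Corollary \ref{analytic.cor} is false for metrics that are merely smooth.

\end{document}
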